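\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{recall}[proposition]{Recall}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gp}{\mathscr G_{\ov p}}
\newcommand{\Gm}{\mathscr G_{\ov m}}
\newcommand{\Go}{\mathscr G_{\ov 0}}
\newcommand{\cA}{\mathcal A}
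\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\rc}{\mathring{\mathtt c}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rat}{rat}

\title[Intersection homotopy of algebraic varieties]{A multiplicative Deligne sheaf and the intersection homotopy groups of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersection homotopy groups are the homotopy groups of a simplicial set that Gajer attaches to a stratified space and a perversity. We develop their sheaf theory and apply it to complex algebraic varieties.

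Among the sheaves of commutative differential graded algebras that satisfy the cosupport axiom of Goresky and MacPherson, there is an initial one. This multiplicative Deligne sheaf is a topological invariant, and it computes the rational homotopy type of Gajer's space when that space is locally nilpotent. On a variety it lifts to mixed Hodge modules, which gives mixed Hodge structures in intersection homotopy. For Gajer's integral groups, with no restriction on the singularities, we prove the Lefschetz hyperplane theorem and a strong form of the conjecture of Chataur, Saralegi-Aranguren and Tanr\'e on small resolutions.
\end{abstract}

\maketitle

\section*{Introduction}

Intersection homology began as a theory of chains (\cite{GM1}). It became a tool of algebraic geometry once Deligne had described it by a complex of sheaves. That description gave topological invariance, the Lefschetz hyperplane theorem and the comparison with small resolutions (\cite{GM2}), and later the Hodge structure (\cite{Sai}).

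\smallskip
Intersection homotopy has so far been a theory of simplexes. To a stratified space $X$ and a perversity $\ov p$, Gajer (\cite{Gaj}) attaches the simplicial set $\Gp X$ of singular simplexes all of whose faces are $\ov p$-allowable, and he sets $\pi_*^{\ov p}(X)=\pi_*(\Gp X)$. Chataur, Saralegi-Aranguren and Tanr\'e (\cite{CST}) prove Van Kampen and Hurewicz theorems for these groups, and find that their topological invariance requires a hypothesis. They ask how the groups are related to perverse sheaves and to minimal models, and they state a conjecture on small resolutions. Later papers describe $\Gp X$ by Postnikov truncations of links (\cite{CST2}) and study changes of stratification (\cite{ST}). Here we construct the homotopical counterpart of Deligne's sheaf, and we prove homotopical versions of the four theorems listed above.

\smallskip
Let $X$ be a CS set without strata of codimension one. Let $\ov p$ be a Goresky and MacPherson perversity and $D\ov p$ its complement. We call a complex of sheaves $B$ \emph{$\ov p$-closed} if it satisfies the cosupport axiom
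\begin{equation}\label{eq:closed}
\cH^r(i_S^!B)=0\quad\text{for } r\le D\ov p(S)+1
\end{equation}
along each singular stratum $i_S\colon S\to X$. Deligne's sheaf is the universal $\ov p$-closed complex receiving a map from the constant sheaf $\Q_X$. We solve the same universal problem among commutative algebras in the derived $\infty$-category of $X$.

We say that $X$ is \emph{normal} if its links $L$ are connected. We say that it is \emph{locally $\ov p$-nilpotent} if the Gajer spaces $\Gp(\rc L)$ of the cones on the links are connected, nilpotent and of finite rational type.

\begin{theorem}\label{thm:A}
There is an initial $\ov p$-closed commutative algebra $\cQ^{\ov p}_X$. It has the following properties.
\begin{enumerate}[i)]
\item It depends only on $\ov p$ and on the topological space $X$.
\item If $X$ is normal, its stalk at a point of a singular stratum $S$, with link $L$, is Sullivan's $D\ov p(S)$-minimal model of $R\Gamma(L;\cQ^{\ov p}_X)$.
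\item If $X$ is locally $\ov p$-nilpotent, then $R\Gamma(X;\cQ^{\ov p}_X)$ is quasi-isomorphic, as an algebra, to the polynomial forms $A_{PL}(\Gp X)$.
\end{enumerate}
\end{theorem}

Property ii) is Deligne's formula, with truncated minimal models in place of truncated complexes. For $X$ connected and normal, let $\pi^j_{\ov p}(X)$ be the space of indecomposables of degree $j$ in the minimal model of $R\Gamma(X;\cQ^{\ov p}_X)$. These spaces are topological invariants, with no condition on the regular part. In the situation of iii), they are dual to $\pi_j^{\ov p}(X)\otimes\Q$ when $\Gp X$ is simply connected and of finite rational type.

\smallskip
We now turn to complex varieties, endowed with algebraic Whitney stratifications. The algebra $\cQ^{\ov p}_X$ is built from perverse truncations, tensor products and colimits. All of these exist for mixed Hodge modules.

\begin{theorem}\label{thm:B}
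Let $X$ be a connected unibranch variety with a regular basepoint.
\begin{enumerate}[i)]
\item The algebra $H^*(X;\cQ^{\ov p}_X)$ and the spaces $\pi^j_{\ov p}(X)$ carry canonical ind-mixed Hodge structures, independent of the stratification.
\item Suppose that $X$ is locally $\ov p$-nilpotent and that $\pi_1^{\ov p}(X)=1$. Then each $\pi_j^{\ov p}(X)\otimes\Q$ is finite dimensional and carries a mixed Hodge structure. The Whitehead products and the Hurewicz map $\pi_j^{\ov p}(X)\otimes\Q\to H_j^{\ov p}(X;\Q)$ are morphisms of mixed Hodge structures.
\end{enumerate}
\end{theorem}

The last two theorems concern Gajer's integral groups and allow arbitrary singularities. Let $\ov X\subset\PP^N$ be a stratified projective variety of pure dimension $n$. Let $X\subset\ov X$ be an open union of strata and $H$ a hyperplane transverse to all the strata of $\ov X$.

\begin{theorem}\label{thm:C}
Suppose that $\ov p(2c)\le c$ for all $c\geq1$, as is the case for the middle perversity $\ov m$. Then
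$$\pi_j^{\ov p}(X\cap H)\longrightarrow\pi_j^{\ov p}(X)$$
is bijective for $j<n-1$ and surjective for $j=n-1$. For every other perversity, this conclusion fails for some projective variety.
\end{theorem}

For ordinary homotopy groups, the Lefschetz theorem needs local conditions on the singularities (\cite{SMT,HL2}). Theorem~\ref{thm:C} shows that Gajer's construction removes this defect.

\smallskip
A resolution $f\colon V\to X$ is \emph{small} if, for each $r>0$, the points whose fibre has dimension at least $r$ form a set of complex codimension greater than $2r$. Let $c(f)$ be the complex codimension of the set of points with infinite fibre. Thus $c(f)\ge3$, and $c(f)=\infty$ if $f$ is finite.

\begin{theorem}\label{thm:D}
A small resolution $f\colon V\to X$ of an irreducible variety of dimension $n$ lifts to a canonical homotopy class $\hat f\colon V\to\Gm X$, with the following properties.
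\begin{enumerate}[i)]
\item The map $\hat f_*\colon\pi_j(V)\to\pi_j^{\ov m}(X)$ is bijective for $j<c(f)$ and surjective for $j=c(f)$.
\item If $\pi_j(L)=0$ for all links $L$ and all $j<k$, then $\hat f_*$ is bijective for $j\le k$.
\item The map $H^*(\Gm X;\Q)\to H^*(V;\Q)$ is surjective. If $X$ is compact, the minimal model of $V$ is determined by $\Gm X$ and the single class $\hat f_*[V]\in H_{2n}(\Gm X;\Q)$.
\end{enumerate}
\end{theorem}

Property ii) is the conjecture of \cite{CST}, without its simple connectivity assumptions on $V$ and $X$. For $k\ge3$, its hypothesis turns out to force $f$ to be a homeomorphism, so the substantial statement is i). The range in i) is optimal for every odd value of $c(f)$, by Example~\ref{ex:grass}.

\smallskip
Several earlier ideas enter the proofs. The construction of $\cQ^{\ov p}_X$ is a small object argument in the manner of Bousfield (\cite{Bou}). Its stalk formula is suggested by the Postnikov description of Gajer spaces in \cite{Gaj,CST,CST2}. Mixed Hodge structures on ordinary homotopy groups are due to Morgan and Hain (\cite{Mor,Hai}), and we use the bar construction as Hain does. For varieties with isolated singularities, Chataur and Cirici (\cite{CC}) put mixed Hodge structures on a different object, the perverse algebra of \cite{CST1}, whose product adds perversities. Theorem~\ref{thm:C} follows the deduction of the Lefschetz theorem for perverse sheaves from Artin's vanishing theorem (\cite{BBD}).

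\smallskip
Two questions are left open.

\smallskip $\bullet$ The hypothesis of Theorem~\ref{thm:A}.iii) cannot be dropped, by Example~\ref{ex:brieskorn}. We do not know whether Theorem~\ref{thm:B}.ii) holds when the groups $\pi_1^{\ov p}(\rc L)$ are only assumed finite.

\smallskip $\bullet$ We do not compare $\pi^*_{\ov p}(X)$ with the indecomposables of the perverse minimal model of \cite{CST1}.

\medskip
\paragraph{{\bf Notation and convention.}}
CS sets are metrizable and have no strata of codimension one. Their dimensions and codimensions are real ones, and $X^0$ denotes the regular part. Varieties are reduced, separated, of finite type over $\C$ and of pure dimension. Their dimension is the complex one. We write $q=D\ov p$ throughout. A map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$, for all basepoints.

After two preparatory sections, Sections 3 to 6 prove the four theorems in order.

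\tableofcontents

\section{Background on Gajer spaces and constructible sheaves}

We collect what we need about Gajer spaces, and we express the axioms of Deligne's sheaf as a universal property.

\subsection{CS sets and Gajer spaces}
In a CS set $X$, the strata are connected manifolds. Each point $x$ of a singular stratum $S$ has a \emph{conical chart}: a neighbourhood $U$ with a stratified homeomorphism $U\cong\R^a\times\rc L$, where $\rc L$ is the open cone on a non-empty compact filtered space $L$, the \emph{link}. Here $U\cap S$ corresponds to the product of $\R^a$ with the apex. We regard $L$ as the subset $\{0\}\times L\times\{1/2\}$ of $U$. Shrinking the two factors gives a basis of neighbourhoods of any point of $U\cap S$, whose inclusions in $U$ are stratified homotopy equivalences.

A Whitney stratified variety is a CS set, and its links are connected exactly when it is unibranch.

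\smallskip
A perversity is a function on the integers $k\ge2$ with $\ov p(2)=0$ and $\ov p(k)\le\ov p(k+1)\le\ov p(k)+1$. Its complement $q(k)=k-2-\ov p(k)$ satisfies
\begin{equation}\label{eq:growth}
0\le q(k)\le k-2,\qquad q(k)\le q(k+1)\le q(k)+1.
\end{equation}
We put $q(S)=q(\codim S)$. For the middle perversity, $\ov m(2c)=D\ov m(2c)=c-1$.

\begin{definition}[\cite{Gaj,CST}]
A singular simplex $\sigma\colon\Delta\to X$ is \emph{$\ov p$-full} if, for each face $F$ of $\Delta$ and each singular stratum $S$, the set $F\cap\sigma^{-1}S$ lies in a compact polyhedron of dimension at most $\dim F-q(S)-2$. These simplexes form the \emph{Gajer space} $\Gp X\subset\Sing X$.
\end{definition}

We use four properties. The second one is immediate from the definition.
\begin{enumerate}[(G1)]
\item The simplicial set $\Gp X$ is Kan, and a stratified homotopy equivalence induces a homotopy equivalence of Gajer spaces (\cite[Proposition 2.3, Corollary 2.6]{CST}).
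\item A $\ov p$-full simplex of dimension at most $q(S)+1$ does not meet $S$.
\item For a conical chart $U$ along $S$, the inclusion $\Gp(U\setminus S)\to\Gp U$ is bijective on $\pi_j$ for $j\le q(S)$, and $\pi_j(\Gp U)=0$ for $j>q(S)$ (\cite[Propositions 2.4 and 3.5]{CST}).
\item Let $\cU$ be an open cover, and let $\Gp^{\cU}X$ consist of the full simplexes contained in a member of $\cU$. Then $\Gp^{\cU}X\to\Gp X$ is a homology isomorphism for all local coefficients (\cite[Proposition 2.12]{CST}).
\end{enumerate}

\begin{lemma}\label{lem:pi1}
The inclusion $\Sing X^0\to\Gp X$ is $1$-connected. Choose one conical chart $U_S$ along each singular stratum $S$ with $q(S)=0$. Then the kernel of $\pi_1(X^0)\to\pi_1^{\ov p}(X)$ is normally generated by the loops contained in the sets $U_S\cap X^0$.
\end{lemma}

\begin{proof}
The two simplicial sets have the same $1$-skeleton. This proves the first assertion, and shows that the kernel is normally generated by the boundaries of the full $2$-simplexes. Such a simplex leaves $X^0$ only at finitely many interior points, which are sent to strata with $q(S)=0$. Its boundary is thus a product of conjugates of loops lying in charts along these strata. Conversely, all such loops are in the kernel, by (G3).

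If two charts along $S$ share a point of $S$, each can be shrunk into the other by a stratified homotopy. So they contain the same free homotopy classes of loops of $X^0$. As $S$ is connected, one chart suffices.
\end{proof}

\subsection{Constructible complexes}
Let $D(X)$ be the unbounded derived $\infty$-category of sheaves of $\Q$-vector spaces on $X$. We call a complex \emph{constructible} if its cohomology sheaves are locally constant on the strata. No finiteness or boundedness is required.

Constructible complexes are stable under tensor products, colimits and truncations, and under the functors $i^*$, $i^!$, $i_!$, $Ri_*$ attached to a locally closed union of strata. If $B$ is constructible and $U$ is a conical chart at $x\in S$, then restriction gives
\begin{equation}\label{eq:local}
R\Gamma(U;B)\simeq B_x,\qquad R\Gamma(U\setminus S;B)\simeq R\Gamma(L;B),
\end{equation}
and $(i_S^!B)_x$ is the homotopy fibre of $B_x\to R\Gamma(L;B)$. For these standard facts, see \cite[V.3]{Bor} and \cite{HS}. They pass to unbounded complexes because $X$ has finite cohomological dimension, and they also hold for sheaves of abelian groups. Since $L$ is compact, we deduce that
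\begin{equation}\label{eq:colim}
i_S^! \text{ commutes with colimits of constructible complexes.}
\end{equation}

\subsection{Deligne's sheaf}\label{sec:deligne}
Let $\cK$ be the class of complexes $K$ that vanish on $X^0$ and satisfy $\cH^r(K)|_S=0$ for $r>q(S)+1$, for each singular stratum $S$. We glue the shifted standard $t$-structures on the singular strata with the degenerate $t$-structure on $X^0$ (\cite[1.4.10]{BBD}). We obtain a $t$-structure whose two halves are $\cK$ and the class of $\ov p$-closed complexes. Thus
\begin{equation}\label{eq:orth}
\Map(K,B)\text{ is contractible if $K\in\cK$ and $B$ is $\ov p$-closed,}
\end{equation}
and each complex $A$ lies in a functorial triangle
\begin{equation}\label{eq:tau}
\tau A\longrightarrow A\longrightarrow\tau^\perp A
\end{equation}
with $\tau A\in\cK$ and $\tau^\perp A$ a $\ov p$-closed complex. The functor $\tau$ preserves constructibility. On a variety of dimension $n$ and for $\ov p=\ov m$, the class $\cK$ consists of the complexes $K$ supported on $X\setminus X^0$ such that $K[n]$ lies in perverse degrees $\le0$.

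The complex $\cP=\tau^\perp\Q_X$ is $\ov p$-closed, equals $\Q$ on $X^0$, and has stalks in degrees $\le q(S)$ along $S$. These are the axioms of \cite{GM2}, so $\cP$ is Deligne's sheaf for the perversity $q$. It is represented by the linear dual of the $\ov p$-intersection chains (see \cite{FM}). By \eqref{eq:orth}, every map from $\Q_X$ to a $\ov p$-closed complex factors uniquely through $\cP$.

\section{Gajer sheaves}

We show that the cochains of Gajer spaces form a $\ov p$-closed complex of sheaves. Let $\cE$ be a local system of abelian groups on $\Gp X$. Denote by $\cC_X(\cE)$ the sheafification of the presheaf $W\mapsto C^*(\Gp W;\cE)$.

\begin{proposition}\label{prop:sheaf}
The complex $\cC_X(\cE)$ consists of flabby sheaves. For every open set $W$, the map $C^*(\Gp W;\cE)\to\Gamma(W;\cC_X(\cE))$ is a quasi-isomorphism. Moreover, $\cC_X(\cE)$ is constructible and $\ov p$-closed.
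\end{proposition}

\begin{proof}
Compatible cochains on the members of an open cover of $W$ are the restrictions of a cochain on $\Gp W$: extend by zero on the other simplexes. As $W$ is paracompact, it follows from \cite[I.6.2]{Bre} that the map of the statement is surjective. Its kernel is the filtered union of the complexes $C^*(\Gp W,\Gp^{\cU}W;\cE)$ over the open covers $\cU$ of $W$. The restriction maps of the presheaf are surjective, so the sheaves are flabby.

On each component of $\Gp W$, apply (G4) with the group ring of the fundamental group as coefficients. The relative chain complex is then an acyclic, bounded below complex of free modules over this ring, so it is contractible. Hence $C^*(\Gp W,\Gp^{\cU}W;\cE)$ is acyclic, and we have the quasi-isomorphism.

Let $U$ be a conical chart along $S$. By (G1), the cohomology of $\Gp U$ maps isomorphically to the stalk cohomology at each point of $U\cap S$. This proves constructibility. The stalks of $\cH^r(i_S^!\cC_X(\cE))$ are the groups $H^r(\Gp U,\Gp(U\setminus S);\cE)$, which vanish for $r\le q(S)+1$ by (G2).
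\end{proof}

By an \emph{algebra} we mean a commutative algebra in a symmetric monoidal $\infty$-category, and $\Alg(A,B)$ denotes the space of algebra maps. Pushouts of algebras are derived tensor products, and filtered colimits are computed on the underlying objects. A sheaf of cdga's on $X$ defines an algebra in $D(X)$. Over a point, algebras are the same as cdga's up to quasi-isomorphism. For all this, see \cite[Sections 3.2 and 7.1.4]{Lur}.

\begin{definition}
The \emph{Gajer algebra} $\cA_X$ is the sheafification of $W\mapsto A_{PL}(\Gp W)$.
\end{definition}

Integration is a natural quasi-isomorphism from polynomial forms to rational cochains. So Proposition~\ref{prop:sheaf} shows that $\cA_X$ is a constructible $\ov p$-closed algebra, and that
\begin{equation}\label{eq:APL}
A_{PL}(\Gp W)\simeq R\Gamma(W;\cA_X)
\end{equation}
as algebras. The unit of $\cA_X$ factors through a unique map $\cP\to\cA_X$. By uniqueness, this map is the transpose of the inclusion of the chains of Gajer spaces in the intersection chains. That inclusion is the one which defines the intersection Hurewicz map in \cite{CST}.

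\section{The multiplicative Deligne sheaf}

This section contains the proof of Theorem~\ref{thm:A}. We construct the algebra, prove its invariance, and then compute its stalks.

\subsection{Construction}
Let $\Sym K$ be the free algebra on a complex $K$, augmented by the zero map $K\to\Q_X$. We define
\begin{equation}\label{eq:tower}
A_0=\Q_X,\qquad A_{k+1}=A_k\otimes_{\Sym(\tau A_k)}\Q_X,\qquad \cQ=\cQ^{\ov p}_X=\varinjlim_k A_k,
\end{equation}
where the map $\Sym(\tau A_k)\to A_k$ comes from \eqref{eq:tau}.

\begin{proposition}\label{prop:initial}
The algebra $\cQ$ is constructible, $\ov p$-closed and equal to $\Q$ on $X^0$. For every $\ov p$-closed algebra $B$, constructible or not, the space $\Alg(\cQ,B)$ is contractible.
\end{proposition}

\begin{proof}
All the operations in \eqref{eq:tower} preserve constructibility. Since $\tau A_k$ vanishes on $X^0$, each $A_k$ equals $\Q$ there.

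For $r\le q(S)+1$, the map $\cH^r(i_S^!\tau A_k)\to\cH^r(i_S^!A_k)$ is bijective, because $\tau^\perp A_k$ is $\ov p$-closed. The composite $\tau A_k\to A_k\to A_{k+1}$ is null by construction. Hence $\cH^r(i_S^!A_k)\to\cH^r(i_S^!A_{k+1})$ is zero in these degrees. By \eqref{eq:colim}, the colimit $\cQ$ is $\ov p$-closed.

Finally, $\Alg(A_{k+1},B)$ is the homotopy fibre over $0$ of the map $\Alg(A_k,B)\to\Map(\tau A_k,B)$. The target is contractible by \eqref{eq:orth}, and so is $\Alg(A_0,B)$. Thus all the spaces $\Alg(A_k,B)$ are contractible, as is their homotopy limit $\Alg(\cQ,B)$.
\end{proof}

\subsection{Topological invariance}
Since $B$ need not be constructible in Proposition~\ref{prop:initial}, two stratifications can be compared without a common refinement or coarsening.

\begin{proof}[Proof of Theorem~\ref{thm:A}.i)]
Let $\cS$ and $\cT$ be two structures of CS set on $X$. Both have the topological dimension $d$ of $X$. Denote the corresponding algebras by $\cQ_\cS$ and $\cQ_\cT$. It suffices to prove that $\cQ_\cT$ is $\ov p$-closed for $\cS$. Indeed, by symmetry and Proposition~\ref{prop:initial}, there are then unique algebra maps in both directions, and their composites are identities.

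Let $S\in\cS$ have codimension $k\ge2$, and let $W$ be an open set in which $S\cap W$ is closed. For each $t$, let $T_t$ be the intersection of $W$ with the union of the strata of $\cT$ of codimension $t$. It is a manifold of dimension $d-t$. The complex of sections with supports $R\Gamma_{S\cap W}(W;\cQ_\cT)$ is a finite iterated extension of the complexes
$$E_t=R\Gamma_{S\cap T_t}(T_t;i_{T_t}^!\cQ_\cT).$$
The cohomology sheaves of $i_{T_t}^!\cQ_\cT$ are locally constant. They lie in degrees $\ge q(t)+2$ if $t>0$, and in degree $0$ if $t=0$.

For an open ball $O\subset T_t$ and a vector space $M$, Alexander duality gives
$$H^r_{S\cap O}(O;M)\cong\Hom(H_c^{d-t-r}(S\cap O;\Q),M).$$
This vanishes for $r<k-t$, since $S\cap O$ is locally closed in a manifold of dimension $d-k$. Therefore the cohomology of $E_0$ lies in degrees $\ge k$. For $t>0$, that of $E_t$ lies in degrees $\ge q(t)+2+\max(0,k-t)$. By \eqref{eq:growth}, all these bounds are at least $q(k)+2$. This proves \eqref{eq:closed} along $S$.
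\end{proof}

\subsection{Minimal models}
We first work over a point, with a fixed integer $\ell\ge0$. A map of algebras is an \emph{$\ell$-equivalence} if it is bijective on $H^r$ for $r\le\ell$ and injective on $H^{\ell+1}$. Equivalently, its homotopy fibre lies in degrees $\ge\ell+2$. An algebra is \emph{$\ell$-cellular} if it is the colimit of a sequence $N_0=\Q$, $N_{k+1}=N_k\otimes_{\Sym K_k}\Q$, where each complex $K_k$ lies in degrees $\le\ell+1$.

A Sullivan algebra generated in degrees $\le\ell$ is $\ell$-cellular. If $H^{<0}(R)=0$ and $H^0(R)=\Q$, there is a minimal Sullivan algebra generated in degrees $\le\ell$ with an $\ell$-equivalence to $R$. This is the \emph{$\ell$-minimal model} of $R$ (\cite{Sul,Mor}).

\begin{lemma}\label{lem:cell}
Let $N\to R$ and $N'\to R$ be $\ell$-equivalences with $\ell$-cellular sources. Then there is an algebra map $N\to N'$ over $R$, and any such map is a quasi-isomorphism.
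\end{lemma}

\begin{proof}
Let $B\to R$ be an $\ell$-equivalence, with homotopy fibre $F$. Since $\Map(K_k,F)$ is contractible, a map $K_k\to B$ and its composite with $B\to R$ have equivalent spaces of nullhomotopies. By induction on $k$ and passage to the limit, $\Alg(N,B)\to\Alg(N,R)$ is an equivalence. So there is a map $N\to B$ over $R$, unique up to homotopy. The same holds for $N'$, and we conclude by taking $B=N$ and $B=N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}.ii) and iii)]
Let $U$ be a conical chart at $x\in S$. Set $\ell=q(S)$ and $R=R\Gamma(U\setminus S;\cQ)\simeq R\Gamma(L;\cQ)$. Taking stalks in \eqref{eq:tower} shows that $\cQ_x$ is $\ell$-cellular. As $\cQ$ is $\ov p$-closed, the algebra map $\cQ_x\to R$ given by \eqref{eq:local} is an $\ell$-equivalence. We argue by induction on the codimension of $S$.

For ii), we may assume that, on $U\setminus S$, the complex $\cQ$ has no cohomology in negative degrees and that its unit is bijective on $\cH^0$. Since $L$ is connected, $R$ has an $\ell$-minimal model. Lemma~\ref{lem:cell} identifies it with $\cQ_x$. In particular $H^{<0}(\cQ_x)=0$ and $H^0(\cQ_x)=\Q$, so the induction continues.

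For iii), Proposition~\ref{prop:initial} gives an algebra map $\cQ\to\cA_X$, which we may assume to be a quasi-isomorphism on $U\setminus S$. Then $(\cA_X)_x\to R$ is an $\ell$-equivalence, since $\cA_X$ is $\ov p$-closed. By \eqref{eq:APL}, its source is $A_{PL}(\Gp U)$. The space $\Gp U\simeq\Gp(\rc L)$ is nilpotent and of finite rational type, and by (G3) it has no homotopy above degree $\ell$. Its minimal model is therefore generated in degrees $\le\ell$ (\cite{Sul,BG}). By Lemma~\ref{lem:cell}, the map $\cQ_x\to(\cA_X)_x$ is a quasi-isomorphism. So $\cQ\simeq\cA_X$, and \eqref{eq:APL} ends the proof.
\end{proof}

\begin{remark}
For a variety, the finiteness required in local $\ov p$-nilpotence follows from the other conditions. Indeed, by induction, $\cA_X$ has stalks of finite type on the finite polyhedron $L$. So $\Gp U$ has finite dimensional rational homology in degrees $\le q(S)$, and it is nilpotent with no homotopy above this degree.

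By Lemma~\ref{lem:pi1}, a variety is thus locally $\ov p$-nilpotent whenever the regular parts of its links are simply connected. This includes isolated complete intersection singularities of dimension at least three.
\end{remark}

\begin{example}\label{ex:brieskorn}
Take $\ov p=\ov m$. At a node of a threefold, the link is $S^2\times S^3$ and $q=2$. The stalk of $\cP$ is $\Q\oplus\Q[-2]$, whereas that of $\cQ$ is the polynomial algebra on a generator of degree $2$.

Now let $X\subset\C^3$ be the surface $x^2+y^3+z^7=0$. Its link $L$ is an aspherical homology sphere and $q=1$. Hence $\cQ=\Q_X$, while (G3) gives $\Gm X\simeq L$ and $H^3(\Gm X;\Q)=\Q$. So Theorem~\ref{thm:A}.iii) needs a hypothesis. Moreover, $\C\times X$ is homeomorphic to $\C^3$ by the double suspension theorem (\cite{Can}). This variant of \cite[Example 4.3]{CST} shows that $\cA_X$, unlike $\cQ$, is not a topological invariant of complex varieties.
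\end{example}

\section{Mixed Hodge structures}

To prove Theorem~\ref{thm:B}, we repeat the construction \eqref{eq:tower} with mixed Hodge modules.

\begin{recall}
For each variety $T$, Saito (\cite{Sai}) constructs a category $D^b\mathrm{MHM}(T)$, with the six operations and a conservative functor $\rat$ to complexes of sheaves which commutes with them. This functor sends the standard truncations to the perverse ones. For a point, one gets the bounded derived category of graded-polarizable mixed Hodge structures. By Tubach (\cite{Tub}), these categories are the homotopy categories of stable symmetric monoidal $\infty$-categories. The operations lift, and the inverse images and the functors $\rat$ lift compatibly to exact symmetric monoidal functors.
\end{recall}

Consider the full subcategory of $D^b\mathrm{MHM}(X)$ formed by the objects whose underlying complex is constructible for the given stratification. Let $\cM(X)$ be its ind-completion. It is a presentable stable symmetric monoidal $\infty$-category, whose unit we denote by $\one$. The functor $\rat$ extends to a symmetric monoidal functor $\cM(X)\to D(X)$ which preserves colimits and takes constructible values. The objects of $\cM(\mathrm{pt})$ have ind-mixed Hodge structures as cohomology objects.

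\begin{proposition}\label{prop:hodge}
There is a canonical algebra $\cQ^H$ in $\cM(X)$ with $\rat\cQ^H\simeq\cQ$. The map $\cP\to\cQ$ lifts to a map $\cP^H\to\cQ^H$.
\end{proposition}

\begin{proof}
For a complex with locally constant cohomology on a stratum, the perverse truncations are shifts of the ordinary ones. Hence the $t$-structures on the strata used in Section~\ref{sec:deligne} lift to mixed Hodge modules. We glue them with Saito's functors, and obtain a $t$-structure whose truncation $\tau^H$ satisfies $\rat\circ\,\tau^H\simeq\tau\circ\rat$.

Extend this $t$-structure to $\cM(X)$ by filtered colimits. The class $\cK$ is stable under filtered colimits. So is the class of constructible $\ov p$-closed complexes, by \eqref{eq:colim}. Therefore the relation $\rat\circ\,\tau^H\simeq\tau\circ\rat$ persists on $\cM(X)$.

Define $A_k^H$ and $\cQ^H$ by \eqref{eq:tower}, with $\one$ and $\tau^H$ in place of $\Q_X$ and $\tau$. The functor $\rat$ commutes with each operation used, so $\rat\cQ^H\simeq\cQ$ as algebras. The maps $\tau^HA^H_k\to\tau^HA^H_{k+1}$ are null, because their composites to $A^H_{k+1}$ are null. Hence $\tau^H\cQ^H=0$, and the unit of $\cQ^H$ factors through the cone $\cP^H$ of $\tau^H\one\to\one$.
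\end{proof}

The object $\cP^H$ defines the mixed Hodge structure on intersection homology. For $\ov p=\ov m$, it is Saito's intersection complex up to a shift.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{First step: global sections.} Let $a\colon X\to\mathrm{pt}$. The ind-extension $a_*\colon\cM(X)\to\cM(\mathrm{pt})$ of Saito's direct image is right adjoint to the symmetric monoidal functor $a^*$. So it takes algebras to algebras, compatibly with the natural map $\rat\circ\,a_*\to R\Gamma(X;-)\circ\rat$.

This natural map is an equivalence. It is one before ind-completion, so it suffices to check that $R\Gamma(X;-)$ preserves filtered colimits of constructible complexes. Triangulate a compactification of $X$ so that the strata are unions of open simplexes. The open stars of the simplexes of $X$ form a finite cover, stable under non-empty intersections. The derived sections of a constructible complex over a star are equivalent to one of its stalks (\cite[Section 8.1]{KS}). Thus $R\Gamma(X;-)$ is a finite homotopy limit of stalk functors, which proves the claim.

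Consequently, $A=a_*\cQ^H$ is an algebra in $\cM(\mathrm{pt})$ with $\rat A\simeq R\Gamma(X;\cQ)$. This gives the structure on $H^*(X;\cQ)$.

\smallskip
\emph{Second step: the indecomposables.} The restriction of $\cQ^H$ to the regular basepoint is $\one$, so $A$ is augmented. The cohomology of the bar construction $\one\otimes_A\one$ is a graded algebra in ind-mixed Hodge structures. Let $(\Lambda Z,d)$ be the minimal model of $\rat A$, which exists by Theorem~\ref{thm:A}.ii). Then
$$\rat(\one\otimes_A\one)\simeq\Q\otimes_{(\Lambda Z,d)}\Q\simeq(\Lambda(Z[1]),0).$$
The indecomposables of degree $j-1$ of its cohomology are therefore $Z^j=\pi^j_{\ov p}(X)$. They form a cokernel in the category of ind-mixed Hodge structures, so they carry such a structure.

\smallskip
\emph{Third step: change of stratification.} Two algebraic Whitney stratifications have a common refinement whose regular part is the intersection of their regular parts. So let $\cT$ refine $\cS$. Since $q$ is non-decreasing, the class $\cK$ for $\cS$ is contained in the class $\cK$ for $\cT$, and the same holds for their Hodge lifts. The last argument in the proof of Proposition~\ref{prop:initial} then gives a unique algebra map $\cQ^H_\cS\to\cQ^H_\cT$. Its underlying map is a quasi-isomorphism by Theorem~\ref{thm:A}.i). So the induced morphisms of ind-mixed Hodge structures are bijective, and hence are isomorphisms. This proves i).

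\smallskip
\emph{Fourth step: Gajer's groups.} Under the hypotheses of ii), we have $\rat A\simeq A_{PL}(\Gp X)$ by Theorem~\ref{thm:A}.iii). The stalks of $\cA_X$ are of finite type, so $H^*(\Gp X;\Q)$ is of finite type by the finite cover of the first step. As $\Gp X$ is simply connected, $Z^j$ is finite dimensional and dual to $\pi_j^{\ov p}(X)\otimes\Q$.

By the Eilenberg--Moore theorem, the cohomology of $\one\otimes_A\one$ is that of the loop space of $\Gp X$. Its comultiplication is induced by $\one\otimes_AA\otimes_A\one\to\one\otimes_A\one\otimes_A\one$. The cohomology suspension is induced by the natural map $I[1]\to\one\otimes_A\one$, where $I$ is the homotopy fibre of the augmentation. Both maps are defined in $\cM(\mathrm{pt})$. Up to sign, the Whitehead product is the commutator of primitive elements in the homology of the loop space, and the Hurewicz map of $\Gp X$ is dual to the suspension. So both are morphisms of mixed Hodge structures. Composing the second one with the transpose of $H^*(X;\cP^H)\to H^*(X;\cQ^H)$ gives the intersection Hurewicz map.
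\end{proof}

\section{Intersection Lefschetz theorem}

We keep the notation of Theorem~\ref{thm:C} and set $Y=X\cap H$, $\ov Y=\ov X\cap H$. The hypothesis on the perversity reads
\begin{equation}\label{eq:lef}
q(2c)\ge c-2.
\end{equation}
The variety $\ov Y$ is Whitney stratified by the components of the sets $S\cap H$, which have the same codimension as $S$. In particular, $\Gp Y\subset\Gp X$. By Thom's isotopy lemma, each point of $\ov Y$ has a basis of neighbourhoods $W$ in $\ov X$ with stratified homeomorphisms
\begin{equation}\label{eq:product}
W\cong\R^2\times(W\cap H)
\end{equation}
extending the identity of $W\cap H$.

\begin{recall}\label{rec:lef}
We use two classical theorems.
\begin{enumerate}[a)]
\item \emph{Artin vanishing} (\cite[Theorem 10.3.8]{KS}). Let $B$ be a bounded constructible complex of sheaves of abelian groups on a stratified affine variety $T$, with no finiteness assumption on the stalks. If $\cH^r(i_S^!B)=0$ for $r<n-\dim_\C S$ and all strata $S$, then $H_c^r(T;B)=0$ for $r<n$. The statement extends to bounded below complexes, since truncation in degrees $\le n$ changes neither the hypothesis nor the conclusion.
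\item \emph{The Lefschetz theorem for smooth quasi-projective varieties} (\cite{HL1}, \cite[II.1.2]{SMT}). The inclusion $X^0\cap H\to X^0$ is $(n-1)$-connected.
\end{enumerate}
\end{recall}

We begin with cohomology.

\begin{proposition}\label{prop:lef}
Under the hypothesis \eqref{eq:lef}, we have $H^r(\Gp X,\Gp Y;\cE)=0$ for $r<n$ and every local system $\cE$ on $\Gp X$.
\end{proposition}

\begin{proof}
Let $B$ be the direct image of $\cC_X(\cE)$ on $\ov X$, and $B'$ that of $\cC_Y(\cE)$ on $\ov Y$. By Proposition~\ref{prop:sheaf}, these are also the derived direct images. They are constructible, and they compute the cohomology of $\Gp X$ and of $\Gp Y$.

Let $S$ be a stratum of $\ov X$ of complex codimension $c$. We claim that $\cH^r(i_S^!B)=0$ for $r<c$. This is clear if $c=0$. If $S$ is not contained in $X$, then $i_S^!B=0$. In the remaining case, the claim follows from \eqref{eq:lef}, because $\cC_X(\cE)$ is $\ov p$-closed.

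Artin vanishing now gives $H^r_c(\ov X\setminus H;B)=0$ for $r<n$. As $\ov X$ is compact, these groups are the cohomology of the homotopy fibre of $R\Gamma(\ov X;B)\to R\Gamma(\ov Y;B|_{\ov Y})$.

It remains to see that the restriction map $B|_{\ov Y}\to B'$ is a quasi-isomorphism. For $W$ as in \eqref{eq:product}, the inclusion $\Gp(W\cap Y)\to\Gp(W\cap X)$ is a homotopy equivalence, by (G1). This gives the assertion on stalks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:pi1} and Recall~\ref{rec:lef}.b), the inclusion $\Gp Y\to\Gp X$ is $0$-connected if $n\ge1$ and $1$-connected if $n\ge2$. So assume $n\ge3$. Then $\pi_1(Y^0)\cong\pi_1(X^0)$ for every basepoint.

By \eqref{eq:lef}, a singular stratum $S$ of $X$ with $q(S)=0$ has complex codimension at most $2$. Its complex dimension $s$ is thus positive. The intersection $\ov S\cap H$ is non-empty, of dimension at least $s-1$. By transversality, $(\ov S\setminus S)\cap H$ has dimension at most $s-2$. Hence $S$ meets $H$.

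We can therefore apply Lemma~\ref{lem:pi1} to $X$ with charts of the form $\R^2\times U'$, where $U'$ is a chart of $Y$. It shows that the kernels of $\pi_1(Y^0)\to\pi_1^{\ov p}(Y)$ and of $\pi_1(X^0)\to\pi_1^{\ov p}(X)$ correspond to each other. So $\pi_1^{\ov p}(Y)\cong\pi_1^{\ov p}(X)$.

Let $M=\pi_r(\Gp X,\Gp Y)$, with $r\ge2$, be the first non-zero relative homotopy group on some component. Apply the relative Hurewicz theorem to the universal covers. It shows that $M$ is a module over $\pi=\pi_1^{\ov p}(X)$ and that
$$H^r(\Gp X,\Gp Y;M)\cong\Hom_{\Z[\pi]}(M,M)\ne0.$$
By Proposition~\ref{prop:lef}, we have $r\ge n$. This proves the first assertion. The next example proves the second.
\end{proof}

\begin{example}
Suppose that $\ov p(2n)>n$ for some $n$. Then $j=q(2n)+1$ satisfies $1\le j\le n-2$. Let $Y_0\subset\PP^{j+1}$ be a smooth cubic hypersurface, and give $Y=Y_0\times\PP^{n-1-j}$ its Segre embedding. Let $X$ be the projective cone on $Y$, with its vertex as only singular stratum. Then $Y$ is a transverse hyperplane section of $X$, and a deformation retract of $X^0$.

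The primitive homology of $Y_0$ is non-zero and is spanned by vanishing spheres. So there is a non-trivial class $\alpha\in\pi_j(Y)$ which is trivial in the ambient projective space. The link $L$ of the vertex is the restriction of the Hopf bundle to $Y$, so $\alpha$ lifts to $\pi_j(L)$. By (G3), the image of $\alpha$ in $\pi_j^{\ov p}(X)$ is trivial. Thus $\pi_j(Y)\to\pi_j^{\ov p}(X)$ is not injective, although $j<n-1$.
\end{example}

\section{Small resolutions}

We now prove Theorem~\ref{thm:D}. Let $f\colon V\to X$ be a small resolution, and take $\ov p=\ov m$ on $X$. The stratification of $X$ is not assumed to be adapted to $f$.

By \cite[Section 6.2]{GM2}, we have $Rf_*\Q_V\simeq\cP$. The closed set $Z$ of points with infinite fibre is the set where this complex has cohomology in a positive degree. So $Z$ is a union of singular strata. Over the smooth variety $X^0$, the map $f$ is finite and birational, and hence is an isomorphism.

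Choose a Whitney stratification of $V$ such that each $f^{-1}S$ is a union of strata. We endow it with the zero perversity, for which the full simplexes are those in general position with respect to the strata. The first lemma is an instance of the invariance theorems of \cite{Gaj,ST}. We give a direct proof.

\begin{lemma}\label{lem:zero}
For each open set $W\subset V$, the inclusion $\Go W\to\Sing W$ is a weak equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pi1} and general position, both fundamental groupoids are obtained from that of $W^0$ by killing the meridians of the strata of complex codimension one. It remains to compare cohomology with local coefficients. We use induction on the largest codimension of a stratum meeting $W$.

Let $U\subset W$ be a conical chart along a stratum $T$ of real codimension $k$. Its link is a sphere, so $\Go(U\setminus T)\simeq S^{k-1}$ by induction. Since $D\ov0(k)=k-2$, property (G3) shows that $\Go U$ is contractible. Hence the map from the sheaf of singular cochains to $\cC_W(\cE)$ is a quasi-isomorphism, for each local system $\cE$. We conclude by Proposition~\ref{prop:sheaf}.
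\end{proof}

\begin{lemma}\label{lem:lift}
If a singular stratum $S$ of $X$ has complex codimension $c$, then $f^{-1}S$ has real codimension at least $c+1$ in $V$. Consequently, composition with $f$ maps $\Go V$ to $\Gm X$.
\end{lemma}

\begin{proof}
The points of $S$ whose fibre has dimension $r$ form a set of complex codimension at least $\max(c,2r+1)$ in $X$. Its preimage has complex codimension at least $\max(c-r,r+1)\ge(c+1)/2$. This is the first assertion. For a $\ov0$-full simplex $\sigma$ and a face $F$, the set $F\cap(f\sigma)^{-1}S$ therefore lies in a polyhedron of dimension at most $\dim F-c-1=\dim F-D\ov m(S)-2$.
\end{proof}

We define $\hat f$ by the diagram
$$\Sing V\xleftarrow{\ \simeq\ }\Go V\longrightarrow\Gm X.$$
Refining the stratification of $V$ replaces $\Go V$ by a simplicial subset. So the homotopy class $\hat f$ does not depend on this stratification.

\begin{proposition}\label{prop:finite}
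For each open set $W\subset X\setminus Z$, the map $\Go(f^{-1}W)\to\Gm W$ is a weak equivalence.
\end{proposition}

\begin{proof}
We identify $\Go(f^{-1}W)$ with $f^{-1}W$ by Lemma~\ref{lem:zero}. Since $f$ is proper, with finite fibres over $W$, we have the following property.
\begin{enumerate}
\item[($*$)] Each neighbourhood $U$ of a point $x\in W$ contains a neighbourhood $U'$ of $x$ such that $f^{-1}U'$ lies in a disjoint union of balls contained in $f^{-1}U$.
\end{enumerate}

The set $W^0\cong f^{-1}W^0$ is the complement of a nowhere dense analytic subset of the manifold $f^{-1}W$, so its inclusion is $1$-connected. By Lemma~\ref{lem:pi1}, the map $\Sing W^0\to\Gm W$ is also $1$-connected, and its kernel on $\pi_1$ is normally generated by loops in arbitrarily small charts. These loops are trivial in $f^{-1}W$, by ($*$). Hence our map is an equivalence of fundamental groupoids, for every $W$.

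For cohomology, we use induction on the largest codimension of a stratum meeting $W$. Let $U\subset W$ be a conical chart along $S$. By (G3) and the induction hypothesis for $U\setminus S$, the map $f^{-1}U\to\Gm U$ is surjective on all homotopy groups. Shrink $U$ to a chart $U'$ as in ($*$). For $j\ge1$, the composite
$$\pi_j(f^{-1}U')\longrightarrow\pi_j(\Gm U')\xrightarrow{\ \cong\ }\pi_j(\Gm U)$$
is both surjective and trivial. So the components of $\Gm U$ are contractible.

Let $\cE$ be a local system on $\Gm W$, and consider the map $\cC_W(\cE)\to f_*\cC_{f^{-1}W}(\cE)$. We have just seen that its source has cohomology in degree $0$ only. So has its target, by ($*$). The map is bijective on $\cH^0$, because the fundamental groupoids agree over every open set. It is thus a quasi-isomorphism, and Proposition~\ref{prop:sheaf} gives the required isomorphism in cohomology with local coefficients.
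\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
i) Put $c=c(f)$. The strata of $Z$ have complex codimension at least $c$. By (G2), the inclusion $\Gm(X\setminus Z)\to\Gm X$ is $c$-connected. By Lemma~\ref{lem:lift} and general position, so is the inclusion $V\setminus f^{-1}Z\to V$. The two sources are equivalent by Proposition~\ref{prop:finite}, and the assertion follows.

\smallskip
ii) If $k\le2$, this follows from i), since $c(f)\ge3$. Let $k\ge3$. We prove that $Z$ is empty, so that i) applies in all degrees.

As the links are connected, $X$ is unibranch. The fibres of $f$ are then connected, by Zariski's main theorem, and $f$ is a homeomorphism over $X\setminus Z$. Suppose that $Z\neq\emptyset$. Choose a stratum $S$ which is open in $Z$, and a conical chart $U$ at $x\in S$ with $U\cap Z=U\cap S$. Then $f^{-1}(U\setminus S)$ has the homotopy type of the link $L$. The set $f^{-1}S$ has real codimension at least $4$, so
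$$H_2(f^{-1}U;\Q)\cong H_2(L;\Q)=0.$$
On the other hand, the fibre $f^{-1}(x)$ contains an irreducible complete curve $C$. Take an affine open subset of $V$ which meets $C$. Its complement is a divisor which meets $C$ without containing it, and so has positive intersection number with $C$. The class of $C$ is therefore non-zero in $H_2(V;\Q)$. This is a contradiction, since $C\subset f^{-1}U$.

\smallskip
iii) By Lemmas~\ref{lem:zero} and~\ref{lem:lift}, the map $\hat f^*$ is induced by a map of algebras $\cA_X\to Rf_*\Q_V$. The composite
$$\cP\longrightarrow\cA_X\longrightarrow Rf_*\Q_V\simeq\cP$$
is compatible with the maps from $\Q_X$. It is the identity, by the universal property of $\cP$. So $\hat f^*$ is surjective.

If $X$ is compact, Poincar\'e duality on $V$ now gives
$$H^*(V;\Q)\cong H^*(\Gm X;\Q)\big/\{a\mid\langle a\smile b,\hat f_*[V]\rangle=0\text{ for all }b\}.$$
A smooth complete variety is formal (\cite{DGMS}, and \cite{Sul} for the descent to $\Q$). So this ring determines the minimal model of $V$.
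\end{proof}

Goresky and MacPherson used a Schubert variety to show that the cup product depends on the small resolution (\cite{GM3}). Varieties of the same kind show that the homotopy groups depend on it in degree $c(f)$.

\begin{example}\label{ex:grass}
Let $r\ge2$ and $N\ge2r$. Let $X\subset\Gr(r,\C^N\oplus\C^r)$ be the variety of $r$-planes $A$ whose projection to $\C^r$ has rank at most one. Consider
\begin{align*}
V&=\{(A',A)\mid A'\subset A\cap\C^N,\ \dim A'=r-1\},\\
V'&=\{(\lambda,A)\mid \lambda\in\PP^{r-1},\ A\subset\C^N\oplus\lambda\}.
\end{align*}
The variety $V$ is a $\PP^N$-bundle over $\Gr(r-1,\C^N)$, and $V'$ is a $\Gr(r,\C^{N+1})$-bundle over $\PP^{r-1}$. Their projections to $X$ are bijective outside $Z=\Gr(r,\C^N)$, and have fibre $\PP^{r-1}$ over $Z$. As $Z$ has complex codimension $2r-1$, both are small resolutions, with $c(f)=2r-1$.

Since $N\ge2r$, we have $\pi_{2r-1}(\PP^N)=0$, and the group $\pi_{2r-1}(\Gr(r-1,\C^N))\cong\pi_{2r-2}(U(r-1))$ is finite. So $\pi_{2r-1}(V)$ is finite. A fixed plane $A\subset\C^N$ gives a section of $V'\to\PP^{r-1}$, so $\pi_{2r-1}(V')$ contains $\pi_{2r-1}(\PP^{r-1})=\Z$. Therefore no invariant of $X$ agrees with $\pi_{2r-1}$ of both resolutions, and the range of Theorem~\ref{thm:D}.i) cannot be enlarged.
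\end{example}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bor} A.~Borel et al., \emph{Intersection cohomology}, Progr. Math. 50, Birkh\"auser, 1984.

\bibitem{Bou} A.~K.~Bousfield, \emph{Constructions of factorization systems in categories}, J. Pure Appl. Algebra \textbf{9} (1977), 207--220.

\bibitem{BG} A.~K.~Bousfield and V.~K.~A.~M.~Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem{Bre} G.~Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{Can} J.~W.~Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. \textbf{110} (1979), 83--112.

\bibitem{CC} D.~Chataur and J.~Cirici, \emph{Mixed Hodge structures on the intersection homotopy type of complex varieties with isolated singularities}, preprint, 2016.

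\bibitem{CST1} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection cohomology, simplicial blow-up and rational homotopy}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1214.

\bibitem{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Relation between intersection homology and homotopy groups}, arXiv:2211.06096.

\bibitem{CST2} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Homotopy truncations of homotopically stratified spaces}, arXiv:2304.14983.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{FM} G.~Friedman and J.~McClure, \emph{Intersection homology duality and pairings: singular, PL and sheaf-theoretic}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem{Gaj} P.~Gajer, \emph{The intersection Dold--Thom theorem}, Topology \textbf{35} (1996), 939--967; erratum, Topology \textbf{37} (1998).

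\bibitem{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{GM3} M.~Goresky and R.~MacPherson, \emph{Problems and bibliography on intersection homology}, in \cite{Bor}.

\bibitem{SMT} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{HS} N.~Habegger and L.~Saper, \emph{Intersection cohomology of cs-spaces and Zeeman's filtration}, Invent. Math. \textbf{105} (1991), 247--272.

\bibitem{Hai} R.~Hain, \emph{The de Rham homotopy theory of complex algebraic varieties I}, $K$-Theory \textbf{1} (1987), 271--324.

\bibitem{HL1} H.~Hamm and L\^e D.~T., \emph{Lefschetz theorems on quasi-projective varieties}, Bull. Soc. Math. France \textbf{113} (1985), 123--142.

\bibitem{HL2} H.~Hamm and L\^e D.~T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 311--351.

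\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mor} J.~Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{ST} M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection homotopy, refinements and coarsenings}, arXiv:2508.03224.

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\end{thebibliography}

\end{document}
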